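\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\HH}{\mathcal{H}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\chicf}{\chi_{\mathrm{cf}}}
\newcommand{\Exp}{\mathrm{E}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\half}{\lceil r/2\rceil}

\begin{document}

\title[Conflict-free colorings of hypergraphs with given degree]{The conflict-free chromatic number of uniform hypergraphs with given maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
A coloring of the vertices of a hypergraph is \emph{conflict-free} if every edge sees some color exactly once.
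Axenovich and Rollin introduced the largest conflict-free chromatic number $f(r,\Delta)$ of an $r$-uniform hypergraph with maximum degree $\Delta$, and found it up to a factor $\ln\Delta$ for fixed $r$.
We determine $f(r,\Delta)$ up to an absolute constant factor for all $r$ and $\Delta$: its order is $r\Delta^{1/\half}$ for $r\le\ln\Delta$ and $\ln\Delta$ for all larger $r$.
When both parameters grow and $r\le\exp(\Delta^{o(1)})$, we determine it asymptotically.
It equals $(1+o(1))\frac re\Delta^{1/\half}$ for $r=o(\ln\Delta)$ and $(\gamma+o(1))\ln\Delta$ for $r\ge\gamma\ln\Delta$, where $\gamma=1/\ln\frac{e}{e-1}$, and an explicit function describes the transition.
We also obtain the optimal form of a theorem of Pach and Tardos on non-uniform hypergraphs.
For small $r$ the hard instances come from parabolas over a finite field.
\end{abstract}

\section{Introduction}

Suppose that the vertices of a hypergraph $\HH$ are colored. We call a set of vertices \emph{good} if some color appears on it exactly once, and \emph{bad} otherwise.
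The coloring is \emph{conflict-free} if all edges are good, and $\chicf(\HH)$ denotes the least number of colors in such a coloring.
We write $\Delta(\HH)$ for the maximum vertex degree. The \emph{maximum edge-degree} is the largest number of other edges that one edge meets.
The two basic bounds for general hypergraphs are due to Pach and Tardos.

\begin{theorem}[\cite{PT}]\label{thm:PT}
Every hypergraph satisfies $\chicf(\HH)\le\Delta(\HH)+1$.
If all edges have size at least $2t-1$ and the maximum edge-degree is at most $D$, where $D\ge2$, then $\chicf(\HH)=O(tD^{1/t}\ln D)$.
\end{theorem}

To measure how much uniformity helps, Axenovich and Rollin \cite{AR} introduced
\[
f(r,\Delta)=\max\{\chicf(\HH):\ \HH\text{ is $r$-uniform and }\Delta(\HH)\le\Delta\}.
\]
(They require $\Delta(\HH)=\Delta$, which gives the same function.) They proved the following and left the finer behavior of $f$ open.

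\begin{theorem}[\cite{AR}]\label{thm:AR}
For fixed $r\ge3$ and $\Delta\to\infty$, the function $f(r,\Delta)$ is $O_r(\Delta^{1/\half})$ and $\Omega_r(\Delta^{1/\half}/\ln\Delta)$.
\end{theorem}

Our main result gives $f(r,\Delta)$ asymptotically. Let $\gamma=1/\ln\frac e{e-1}=2.18\ldots$, and for positive reals $r,k$ put
\[
\Phi(r,k)=
\begin{cases}
k/\gamma&\text{if }k\le r,\\[2pt]
\displaystyle\max_{0<x\le1}\Big(r\ln\frac{ekx}{r}-k\ln(e^x-x)\Big)&\text{if }k\ge r.
\end{cases}
\]
Let $\kappa(r,\Delta)$ be the unique solution $k$ of $\Phi(r,k)=\ln\Delta$ (see Lemma \ref{lem:Phi}), and write $r^*=2\half$.

\begin{theorem}\label{thm:main}
As $r,\Delta\to\infty$, we have $f(r,\Delta)\le(1+o(1))\,\kappa(r^*,\Delta)$. If in addition $r\le\exp(\Delta^{o(1)})$, then
\[
f(r,\Delta)=(1+o(1))\,\kappa(r^*,\Delta).
\]
In particular:
\begin{enumerate}
\item if $r=o(\ln\Delta)$, then $f(r,\Delta)=(1+o(1))\,\frac re\,\Delta^{1/\half}$;
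\item if $\gamma\ln\Delta\le r\le\exp(\Delta^{o(1)})$, then $f(r,\Delta)=(\gamma+o(1))\ln\Delta$.
\end{enumerate}
\end{theorem}

Roughly speaking, $e^{-\Phi(r^*,k)}$ is the probability that an $r$-set is bad under the best way of choosing one of $k$ colors independently for each vertex.
So Theorem \ref{thm:main} says that the threshold suggested by the Local Lemma is the true one, including the leading constant.
The order of magnitude can be given with no restriction on the parameters.

\begin{theorem}\label{thm:order}
For all $r,\Delta\ge2$, with absolute implied constants,
\[
f(r,\Delta)=
\begin{cases}
\Theta\big(r\,\Delta^{1/\half}\big)&\text{if }r\le\ln\Delta,\\
\Theta(\ln\Delta)&\text{if }r\ge\ln\Delta.
\end{cases}
\]
\end{theorem}

In particular the logarithmic gap in Theorem \ref{thm:AR} is closed.
We can also identify the correct form of the second bound in Theorem \ref{thm:PT}.
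Let $g(t,D)$ be the largest conflict-free chromatic number of a hypergraph with all edges of size at least $2t-1$ and maximum edge-degree at most $D$.

\begin{theorem}\label{thm:nonuniform}
For all $t\ge1$ and $D\ge2$, with absolute implied constants,
\[
g(t,D)=
\begin{cases}
\Theta\big(tD^{1/t}+\ln^2D\big)&\text{if }t\le\ln D,\\
\Theta(\ln^2D)&\text{if }t\ge\ln D.
\end{cases}
\]
\end{theorem}

Two further extremal problems are settled along the way.

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item Every $\Delta$-regular graph has a vertex coloring with $(\gamma+o(1))\ln\Delta$ colors in which all open neighborhoods are good. The constant $\gamma$ is best possible.
\item For fixed $r\ge2$, the largest conflict-free chromatic number of an $r$-uniform hypergraph with at most $m$ edges is $\Theta_r\big(m^{1/(\half+1)}\big)$.
\end{enumerate}
\end{corollary}

Section \ref{sec:back} reviews earlier work and contains the basic lemmas. The constructions are in Section \ref{sec:constr}, and Sections \ref{sec:main}--\ref{sec:nonuniform} contain the proofs of the results above.

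\section{Background and previous results}\label{sec:back}

Conflict-free colorings go back to the work of Even, Lotker, Ron and Smorodinsky \cite{ELRS} on assigning frequencies in cellular networks. The survey \cite{Sm} covers the large geometric literature.
The study of abstract hypergraphs began with \cite{PT}, and Theorem \ref{thm:PT} has remained a standard tool; see for example its list version in \cite{GM}.

For $r$-uniform hypergraphs, Kostochka, Kumbhat and \L uczak \cite{KKL} proved that $\chicf\le120\ln D$ when the maximum edge-degree $D$ is large and at most $2^{r/2}$.
Since $D$ can be close to $r\Delta$, this is not a bound in terms of $\Delta$ alone.
They also studied the problem in Corollary \ref{cor}(2) using a random construction, which was adapted in \cite{AR} to prove the lower bound of Theorem \ref{thm:AR}.
That construction loses a logarithmic factor in a union bound over all colorings.
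Bounds for nearly uniform hypergraphs with large edges appear in \cite{BGKM}.
For closed neighborhoods in nearly regular graphs, D\k{e}bski and Przyby\l o \cite{DP} showed that $O(\ln\Delta)$ colors suffice.

The constant $\gamma$ was found by Glebov, Szab\'o and Tardos \cite{GST}. They proved that the closed neighborhoods of the random graph $G(n,p)$ typically need $(\gamma+o(1))\ln(np)$ colors when $p\to0$ and $np\to\infty$.
Our upper bound shows that no uniform hypergraph with large edges is asymptotically harder than this.
In Section \ref{sec:main} we borrow their idea of truncating large color classes.
We also use the following result from the last section of their paper, which is closely related to the lower bound for radio broadcast in \cite{ABLP}.

\begin{theorem}[\cite{GST}]\label{thm:GST}
For every large $n$ there is a hypergraph with at most $n$ edges, all nonempty, with the following property.
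If $F_1,\dots,F_k$ are sets of vertices, not necessarily disjoint, and every edge meets some $F_i$ in exactly one vertex, then $k=\Omega(\ln^2n)$.
\end{theorem}

We use Chernoff's bounds and the Local Lemma \cite{AS}, the latter in this form.
Suppose that independent random choices are made at the vertices of a hypergraph with maximum edge-degree $D$. Suppose that each edge has an event of probability at most $\pi$ that is determined by the choices on that edge.
If $e\pi(D+1)\le1$, then with positive probability none of the events occurs.
When all edges have size at most $m$ and the maximum degree is $\Delta$, we have $D+1\le m\Delta$.

We also need the rounding theorem of Beck and Fiala \cite{BF}: if $\Delta(\HH)\le\Delta$ and $p\in[0,1]$, then some set $U$ of vertices satisfies $\big||E\cap U|-p|E|\big|\le\Delta$ for every edge $E$.

\medskip

We begin with the properties of $\Phi$. Throughout, $h(x)=\ln(e^x-x)$.

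\begin{lemma}\label{lem:Phi}
\leavevmode
\begin{enumerate}
\item For $0<x\le1$ and $\mu\ge0$ we have $h(\mu)\ge h(x)+h'(x)(\mu-x)$.
\item For $k\ge r$, the maximum defining $\Phi(r,k)$ is attained at the unique $x\in(0,1]$ with $xh'(x)=r/k$.
\item $\Phi$ is continuous and nondecreasing in $r$, and $\partial\Phi/\partial k\ge\frac1{12}\min\{1,r/k\}$.
\item For $k\ge r$ we have $\Phi(r,k)=\frac r2\ln\frac{ek}r+O\big(r\sqrt{r/k}\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:h}
h'(x)=\frac{e^x-1}{e^x-x},\qquad h''(x)=\frac{(2-x)e^x-1}{(e^x-x)^2}.
\end{equation}
Thus $h(0)=h'(0)=0$ and $h'(1)=1$. Moreover $\frac13\le h''\le2$ on $[0,1]$ and $h'\ge1$ on $[1,\infty)$.
This gives (1). It also gives (2), since $xh'(x)$ increases from $0$ to $1$ on $[0,1]$.

For $k=r$ we get $x=1$, and the two formulas for $\Phi$ agree.
For $k<r$, statement (3) is clear. For $k>r$ and $x$ as in (2),
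\[
\frac{\partial\Phi}{\partial r}=-\ln h'(x)\ge0,\qquad
\frac{\partial\Phi}{\partial k}=xh'(x)-h(x)=\int_0^x\mu h''(\mu)\,d\mu\ge\frac{x^2}6\ge\frac r{12k},
\]
because $r/k=xh'(x)\le2x^2$.

Finally, $h(x)=x^2/2+O(x^3)$ and $x^2/3\le r/k=x^2+O(x^3)$. Hence $\ln x=\frac12\ln(r/k)+O(\sqrt{r/k})$ and $kh(x)=r/2+O(r\sqrt{r/k})$, which gives (4).
\end{proof}

It follows that $\kappa=\kappa(r,\Delta)$ is well defined and is at least $\gamma\ln\Delta$, with equality when $r\ge\gamma\ln\Delta$. Otherwise $\kappa>r$, and (4) gives
\begin{equation}\label{eq:kappa}
\kappa=\frac re\,\Delta^{2/r}\exp\Big(O\big(\sqrt{r/\kappa}\big)\Big)=\Theta\big(r\Delta^{2/r}\big).
\end{equation}
If $r=o(\ln\Delta)$, then $\kappa/r\to\infty$ by \eqref{eq:kappa}. So the two special cases in Theorem \ref{thm:main} follow from its general statement.
Also, for $0<\varepsilon<1$ and $N=\min\{r,\kappa\}$, part (3) gives
\begin{equation}\label{eq:stable}
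\Phi(r,(1+\varepsilon)\kappa)\ge\ln\Delta+\frac{\varepsilon N}{24},\qquad
\Phi(r,(1-\varepsilon)\kappa)\le\ln\Delta-\frac{\varepsilon N}{12}.
\end{equation}

The next two lemmas explain the role of $\Phi$.

\begin{lemma}\label{lem:probupper}
\leavevmode
\begin{enumerate}
\item Let $r\ge2$ and $k\ge r^*$. Under a uniformly random $k$-coloring, an $r$-set is bad with probability at most $e(r^*)^3e^{-\Phi(r^*,k)}$.
\item Let $kp\le1$. Color $m\ge1$ points independently, using each of the colors $1,\dots,k$ with probability $p$ and the color $0$ otherwise. The probability that none of $1,\dots,k$ appears exactly once is at most $em\,(1-pm\,e^{-pm})^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_m$ be the probability in (2), and let $a_0=1$. For $y>0$,
\[
\sum_{m\ge0}a_m\frac{y^m}{m!}=(e^{py}-py)^k\,e^{(1-kp)y}.
\]
Keeping a single term and using $m!\le em(m/e)^m$, we get
\[
a_m\le em\Big(\frac m{ey}\Big)^m(e^{py}-py)^k\,e^{(1-kp)y}.
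\]
The choice $y=m$ proves (2).

Now let $p=1/k$. Taking $y=kx$ with the best $x$ gives $a_m\le em\,e^{-\Phi(m,k)}$ for $m\le k$. This proves (1) for even $r$.
If $r$ is odd, then a bad $r$-set has a color class of size at least $3$, and removing one point of that class leaves a bad set. Hence $a_r\le r\cdot\frac rk\,a_{r-1}$.
Also $a_{r+1}\ge a_{r-1}/k$, since the last two points have the same color with probability $1/k$. So $a_r\le r^2a_{r+1}$, and (1) follows.
\end{proof}

\begin{lemma}\label{lem:problower}
Let $r$ be sufficiently large. Color $r$ points independently according to an arbitrary common distribution $(p_1,\dots,p_k)$ on $k$ colors.
Then the set of these points is bad with probability at least $\exp\big(-\Phi(r,k)-O(\sqrt r\ln(rk))\big)$.
\end{lemma}

\begin{proof}
With probability at least $1/2$, no color with $p_i<1/(2rk)$ is used. After conditioning on this, we may assume that each $p_i$ is either zero or at least $1/(2rk)$.
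Let $a_m$ be the probability that a set of $m$ points is bad. A new point repeats the color of the first point with probability at least $1/(2rk)$, so
\begin{equation}\label{eq:step}
a_{m+1}\ge a_m/(2rk)\qquad\text{for }m\ge1.
\end{equation}

For $y>0$, let $X_1,\dots,X_k$ be independent, where $X_i$ is a Poisson variable with mean $\mu_i=p_iy$ conditioned to be different from $1$. Let $X=\sum X_i$. Then
\[
\Prob(X=m)=a_m\frac{y^m}{m!}\exp\Big(-\sum_ih(\mu_i)\Big).
\]
The variable $X_i$ has mean $\mu_ih'(\mu_i)$ and variance $\mu_ih'(\mu_i)+\mu_i^2h''(\mu_i)$.
By \eqref{eq:h}, $\mu h''(\mu)\le2h'(\mu)$ for all $\mu\ge0$, so the variance of $X$ is at most $3\,\Exp X$.
Put $w=\lceil3\sqrt r\rceil$ and choose $y$ so that $\Exp X=r-w$. By Chebyshev's inequality, some $m\in[r-2w,r]$ has $\Prob(X=m)\ge1/r$. Since $m!\ge(m/e)^m$,
\begin{equation}\label{eq:am}
\ln(ra_m)\ge m\ln\frac m{ey}+\sum_ih(\mu_i).
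\end{equation}

We claim that the right side is at least $-\Phi(m,k)$.
If $m\le k$, take $x\in(0,1]$ with $xh'(x)=m/k$. By Lemma \ref{lem:Phi}(1),
\[
\sum_ih(\mu_i)\ge kh(x)+m\Big(\frac y{kx}-1\Big)\ge kh(x)+m\ln\frac y{kx},
\]
and the claim follows from Lemma \ref{lem:Phi}(2).
If $m\ge k$, Lemma \ref{lem:Phi}(1) with $x=1$ gives $\sum_ih(\mu_i)\ge y-k/\gamma$. The claim follows because $m\ln\frac m{ey}+y\ge0$.

Since $\Phi(m,k)\le\Phi(r,k)$, inequalities \eqref{eq:step} and \eqref{eq:am} give $a_r\ge r^{-1}(2rk)^{-2w}e^{-\Phi(r,k)}$.
\end{proof}

The last lemma of this section removes the dependence on $r$ when the edges are large.

\begin{lemma}\label{lem:thin}
Let $\HH$ be $r$-uniform with $\Delta(\HH)\le\Delta$, and let $m=\min\{r,\lceil\ln^3\Delta\rceil\}$.
There is a set $U$ of vertices such that $|E\cap U|=(1+o(1))m$ for all edges $E$. The error term tends to zero as $\Delta\to\infty$, uniformly in $r$ and $\HH$.
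\end{lemma}

\begin{proof}
We may assume that $r>m$. Put $r_0=\min\{r,\Delta^2\}$. There is a set $U_0$ that meets every edge in $(1\pm1/\Delta)r_0$ vertices.
Indeed, if $r\le\Delta^2$ take all vertices, and otherwise apply the Beck--Fiala theorem with $p=\Delta^2/r$.

Put each vertex of $U_0$ into $U$ independently with probability $m/r_0$.
By Chernoff's bound, $|E\cap U|$ deviates from its mean by more than a fraction $(\ln\Delta)^{-1/2}$ with probability $\exp(-\Omega(\ln^2\Delta))$.
Each set $E\cap U_0$ meets at most $2\Delta^3$ others, so the Local Lemma applies.
\end{proof}

\section{Construction of a hypergraph $\HH(r,k)$}\label{sec:constr}

The logarithmic loss of the random construction matters when $r=O(\ln\ln\Delta)$. Here we avoid it.

\begin{lemma}\label{lem:constr}
There is an absolute constant $C$ such that for all integers $r\ge2$ and $k\ge r^C$ there is an $r$-uniform hypergraph $\HH(r,k)$ on at most $r^Ck$ vertices with
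\[
\chicf(\HH(r,k))>k\qquad\text{and}\qquad\Delta(\HH(r,k))\le r^C\,(ek/r)^{\half}.
\]
\end{lemma}

The construction has two levels. A family of parabolas ensures that, in every coloring, one small block contains nearly as many disjoint monochromatic pairs as expected in a random coloring.
Inside each block we place a hypergraph obtained by blowing up a template. Only the template is random, and its size does not depend on $k$.
Sparse Tur\'an-type systems built from a partition into few parts go back to Frankl and R\"odl \cite{FR}, and Alon \cite{Al} used Tur\'an systems to construct hypergraphs of large chromatic number.

\begin{proof}
We write $X\lesssim Y$ for $X\le r^{O(1)}Y$, with an absolute implied constant.
Let $s=\lfloor r/2\rfloor$, and choose a prime $q$ with $40s^2k\le q^2\le160s^2k$. Put
\[
n=q^2,\qquad b=n/k,\qquad T=\lceil b^2\rceil,\qquad\ell=\lceil b^3\rceil,\qquad M=\lfloor b/2\rfloor-8s,\qquad L=M+s.
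\]
Then $40s^2\le b\le160s^2$, so $b,T,\ell,M\lesssim1$. For large $C$ we have $q\ge2s\ell\ge T$.

The vertex set is $V=\Fq^2$. Fix $W\subseteq\Fq$ with $|W|=T$. A \emph{curve} is a set
\[
\{(x,\,ux^2+vx+w):x\in\Fq\}\qquad\text{with }u\in W\text{ and }v,w\in\Fq.
\]
A \emph{block} is a curve or a vertical line.
There are $Tn$ curves, every block has $q$ points, and every point lies in $Tq+1$ blocks.
Two points with different first coordinates lie on exactly $T$ curves, and three points lie on at most one.

\medskip

\noindent\textbf{Claim 1.} \emph{In every $k$-coloring of $V$, some block contains $L$ disjoint monochromatic pairs, each of whose colors is used more than $2s$ times in $V$.}

\smallskip

Discard all color classes of size at most $2s$. This removes at most $2sk=2sn/b$ points.
Call a remaining point \emph{crowded} if another point of its vertical line has the same color.
A set of $z\ge2$ points contains at least $z/3$ disjoint pairs, so we are done if some vertical line has $3L$ crowded points.
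Otherwise discard the crowded points as well. There are at most $3Lq\le2bn/q\le2n/b$ of them.
We are left with $n'\ge n-(2s+2)n/b$ points, and any two of them with the same color have different first coordinates.

Split these points into monochromatic \emph{groups}. A color with fewer than $2b$ remaining points forms a single group. Every other color is split into groups of sizes between $2b$ and $5b$.
A group of size $z$ satisfies $z^2\ge2bz-b^2$, and all but at most $k$ groups satisfy $z^2\ge2bz$. Summing over the groups,
\[
\sum z(z-1)\ge2bn'-kb^2-n\ge(b-4s-5)\,n.
\]

Let $P$ be a point in a group of size $z$. Each other point of the group lies with $P$ on $T$ curves, and at most $z-2$ of these contain a third point of the group.
So at least $(z-1)(T-5b)$ curves through $P$ meet its group in exactly two points.
We sum over $P$ and divide by the number $Tn$ of curves. This shows that some curve contains at least
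\[
(1-5b/T)(b-4s-5)\ge b-4s-10\ge2L
\]
points whose groups meet it in exactly two points. These points form the required pairs, and Claim 1 follows.

\medskip

\noindent\textbf{Claim 2.} \emph{There is a $2s$-uniform hypergraph $\FF$ on $q$ points such that among any $L$ disjoint pairs of points there are $s$ whose union is an edge, and}
\[
\Delta(\FF)\lesssim s!\,\Big(\frac2b\Big)^s\frac{q^{2s-1}}{(2s-1)!}.
\]

Since $M-s\ge b/2-10s\ge\frac b2(1-\frac1{2s})$, we have $\binom Ms\ge(b/2)^s/(2\cdot s!)$.
Let $\theta=\min\{1,\,3M\ln\ell/\binom Ms\}$, so that $\theta\lesssim s!(2/b)^s$.
Form a template $\Ss$ by choosing each $2s$-subset of $\{1,\dots,\ell\}$ independently with probability $\theta$.

Given $M$ disjoint pairs in $\{1,\dots,\ell\}$, the probability that no $s$ of them have their union in $\Ss$ is at most $\ell^{-3M}$. There are at most $\ell^{2M}$ such families of pairs.
By Markov's inequality, with probability at least $1/2$ all degrees in $\Ss$ are at most $2\ell\theta\binom{\ell-1}{2s-1}$.
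So we may fix $\Ss$ with this degree bound such that among any $M$ disjoint pairs some $s$ have their union in $\Ss$.

Divide the $q$ points into parts numbered $1,\dots,\ell$, each of size at most $\lceil q/\ell\rceil\le(1+\frac1{2s})q/\ell$. Put $j=\lfloor s/2\rfloor$.
The edges of $\FF$ are the $2s$-sets of two kinds:
\begin{enumerate}
\item[(a)] those that meet $2s$ different parts whose numbers form a member of $\Ss$;
\item[(b)] those that meet at most $2s-j$ parts.
\end{enumerate}

Given $L$ disjoint pairs, choose a maximal subfamily $\PP$ whose points all lie in different parts.
If $|\PP|\ge M$, then some $s$ pairs of $\PP$ form an edge of kind (a).
Otherwise take $j$ pairs outside $\PP$. Each of them lies within one part or shares a part with a pair of $\PP$. In the latter case, take one such pair of $\PP$ as well.
We have taken at most $2j\le s$ pairs, and we add arbitrary further pairs until there are $s$. Their union is an edge of kind (b).

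It remains to bound the degree of a point $P$. The number of edges of kind (a) containing $P$ is at most
\[
2\ell\theta\binom{\ell-1}{2s-1}\Big\lceil\frac q\ell\Big\rceil^{2s-1}\le2e\ell\theta\,\frac{q^{2s-1}}{(2s-1)!}.
\]
An edge of kind (b) containing $P$ can be listed in $(2s-1)!$ ways starting with $P$. In each list, at least $j$ points fall into a part met by an earlier point.
Since $\ell\ge16sb^2$ and $2j\ge s-1$, the number of such lists is at most
\[
\binom{2s-1}j\Big(\frac{4s}\ell\Big)^jq^{2s-1}\le4^s(2b)^{1-s}q^{2s-1}=2b\Big(\frac2b\Big)^sq^{2s-1}.
\]
This proves Claim 2.

\medskip

Let $\HH_0$ be obtained by placing a copy of $\FF$ on every block.
By the two claims, in every $k$-coloring some edge $E$ of $\HH_0$ is a union of $s$ monochromatic pairs whose colors are used more than $2s$ times. In particular, $E$ is bad.
Using $q^2=bk$ and Stirling's formula,
\[
\Delta(\HH_0)\le(Tq+1)\Delta(\FF)\lesssim\frac{s!\,(2k)^s}{(2s)!}\lesssim\Big(\frac{ek}{2s}\Big)^s.
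\]
For even $r$ we take $\HH(r,k)=\HH_0$.

For odd $r$, the edges of $\HH(r,k)$ are all sets obtained by adding one new point of $V$ to an edge of $\HH_0$.
The edge $E$ above can be extended by a point whose color already appears on it, so $\HH(r,k)$ has a bad edge in every $k$-coloring.
Its maximum degree is at most $2n\Delta(\HH_0)\lesssim(ek/r)^{s+1}$.

In both cases the number of vertices is $n\lesssim k$, so the lemma holds for large $C$.
\end{proof}

If $\Delta$ is large and $2\le r\le(\ln\Delta)^{3/4}$, then $\Delta^{1/\half}\ge\exp((\ln\Delta)^{1/4})$, which exceeds any fixed power of $r$.
So Lemma \ref{lem:constr} applies when $k$ is the integer part of the right side below, and it gives
\begin{equation}\label{eq:small}
f(r,\Delta)\ge\frac re\Big(\frac\Delta{r^C}\Big)^{1/\half}\qquad\text{for large $\Delta$ and }2\le r\le(\ln\Delta)^{3/4}.
\end{equation}

For extremely large $r$ we use a much simpler construction.

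\begin{lemma}\label{lem:twins}
As $\Delta\to\infty$, we have $f(r,\Delta)\ge(1-o(1))\log_2\Delta$ uniformly in $r\ge4$.
\end{lemma}

\begin{proof}
For even $r$, take $2^k+1$ disjoint sets of size $r/2$, and let the union of any two of them be an edge. In a $k$-coloring, two of the sets show the same set of colors, so their union is bad.

For odd $r$, use sets of size $(r-3)/2$. For each pair of them add $2k+1$ new vertices, and extend the union of the pair by three of these vertices in all possible ways. Some three of the new vertices have the same color, so again there is a bad edge.

In both cases the maximum degree is at most $2^k\binom{2k+1}3$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Fix $0<\varepsilon<1/2$ and let $r,\Delta\to\infty$. Put $\kappa=\kappa(r^*,\Delta)$ and $N=\min\{r^*,\kappa\}$. Note that $N\to\infty$.

\subsection*{The upper bound}
Let $\HH$ be $r$-uniform with $\Delta(\HH)\le\Delta$, and let $k=\lceil(1+\varepsilon)\kappa\rceil$. We show that $\chicf(\HH)\le k+1$.

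\smallskip

\textbf{Case 1:} $r^*\le k$. Then $N\ge r^*/3$. Color the vertices uniformly at random with $k$ colors.
By Lemma \ref{lem:probupper}(1) and \eqref{eq:stable}, each edge is bad with probability at most
\[
e(r^*)^3e^{-\varepsilon r^*/72}\,\Delta^{-1}\le\frac1{er\Delta}.
\]
The Local Lemma gives a conflict-free coloring.

\smallskip

\textbf{Case 2:} $r^*>k$. Then $\kappa=\gamma\ln\Delta$ and $r\ge k$. Take $m$ and $U$ from Lemma \ref{lem:thin}, and note that $m\ge k$.
Give each vertex of $U$, independently, each of the colors $1,\dots,k$ with probability $1/m$. All vertices left over, inside or outside $U$, receive the color $0$.
By Lemma \ref{lem:probupper}(2), the probability that none of $1,\dots,k$ appears exactly once on a given edge is at most
\[
2em\,\big(1-1/e+o(1)\big)^k\le\Delta^{-1-\varepsilon+o(1)}.
\]
Each set $E\cap U$ meets at most $2m\Delta=\Delta^{1+o(1)}$ others, so the Local Lemma applies again.

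\subsection*{The lower bound}
If $r\le(\ln\Delta)^{3/4}$, the bound follows from \eqref{eq:kappa} and \eqref{eq:small}, because $r^{C/\half}\to1$.
So assume that $(\ln\Delta)^{3/4}<r\le\exp(\Delta^{o(1)})$. Put $k=\lfloor(1-\varepsilon)\kappa\rfloor$. We show that $f(r,\Delta)>k$.

First observe that
\begin{equation}\label{eq:errors}
\ln k=O(N^{1/3})\qquad\text{and}\qquad\ln\ln r=o(N).
\end{equation}
Indeed, if $N=r^*<\kappa$, use \eqref{eq:kappa} and $\ln\Delta<r^{4/3}$. Otherwise $N=\kappa=\gamma\ln\Delta$, and we use the upper bound on $r$.

Let $V$ be a set of $n=2r^2\Delta$ vertices, and let $K=\lceil\ln k\rceil$.
To each $k$-coloring of $V$ we assign a \emph{sketch} $(A_1,\dots,A_k)$.
If $r\le k^{3/2}$, then $A_i$ is the $i$th color class.
If $r>k^{3/2}$, then $A_i$ is the $i$th color class when this class has fewer than $Kn/r$ vertices. Otherwise $A_i$ is a subset of that class with exactly $Kn/r$ vertices, and we call $A_i$ \emph{truncated}.

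A sequence of $r$ vertices \emph{spoils} the sketch if no $A_i$ contains exactly one of its entries and every truncated $A_i$ contains at least two.
If the entries are also distinct, then they form a bad set in every coloring with this sketch.

The number of sketches is at most
\begin{equation}\label{eq:sketches}
\exp\Big(\frac nr\,k^2\ln(ekr)\Big).
\end{equation}
For $r\le k^{3/2}$ this holds because there are $k^n$ colorings.
For $r>k^{3/2}$, a sketch is a $k$-coloring of at most $J=kKn/r\le n$ vertices, and there are at most $(ekn/J)^J$ of these.

\medskip

\noindent\textbf{Claim.} \emph{A uniformly random sequence in $V^r$ spoils a given sketch with probability at least $\exp(-\Phi(r^*,k)-o(N))$.}

\smallskip

Suppose that $r\le k^{3/2}$. The claim follows from Lemma \ref{lem:problower} and $\Phi(r,k)\le\Phi(r^*,k)$, once we check that $\sqrt r\ln(rk)=o(N)$.
If $N=r^*$, this quantity is $O(r^{5/6})$ by \eqref{eq:errors}. If $N=\kappa$, it is $O(k^{3/4}\ln k)$.

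Suppose that $r>k^{3/2}$. Then $N=\kappa$ and $\Phi(r^*,k)=k/\gamma$.
Put $\lambda_i=r|A_i|/n\le K$ and $\Lambda=\sum\lambda_i\le kK$. Consider integers $0\le n_i\le3K$, and let $\sigma=\sum n_i\le3kK=o(r)$.
The probability that each $A_i$ contains exactly $n_i$ entries is
\[
\frac{r(r-1)\cdots(r-\sigma+1)}{r^\sigma}\Big(1-\frac\Lambda r\Big)^{r-\sigma}\prod_i\frac{\lambda_i^{n_i}}{n_i!}
\ \ge\ e^{-O(k^2K^2/r)}\prod_ie^{-\lambda_i}\frac{\lambda_i^{n_i}}{n_i!}.
\]
Here $k^2K^2/r=o(k)$.
A Poisson variable with mean $\lambda_i$ equals $1$ with probability at most $1/e$, and exceeds $3K$ with probability $o(1)$. If $\lambda_i=K$, it equals $0$ with probability $o(1)$.
Summing over all choices of the $n_i$ that spoil the sketch, we obtain at least $e^{-o(k)}(1-1/e-o(1))^k=e^{-k/\gamma-o(k)}$. This proves the claim.

\medskip

By \eqref{eq:stable}, the probability in the claim is at least $\pi=\Delta^{-1}e^{\varepsilon N/13}$. By \eqref{eq:errors}, we have $\Delta\pi\ge8k^2\ln(ekr)$.
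A random sequence has a repeated entry with probability at most $r^2/(2n)\le\pi/2$.

Choose $n\Delta/(2r)$ sequences independently. Let the edges of $\HH$ be the sets formed by those sequences that have distinct entries.
By \eqref{eq:sketches}, the probability that some sketch is spoiled by none of these edges is at most
\[
\exp\Big(\frac nr\,k^2\ln(ekr)-\frac\pi2\cdot\frac{n\Delta}{2r}\Big)<\frac12.
\]
The total number of occurrences of a given vertex is binomial with mean $\Delta/2$. Hence $\Prob(\Delta(\HH)>\Delta)\le ne^{-\Delta/6}<1/2$.
So for some outcome we have $\Delta(\HH)\le\Delta$ and $\chicf(\HH)>k$.

Since $\varepsilon$ was arbitrary, the theorem follows. \qed

\section{Proofs of Theorem \ref{thm:order} and Corollary \ref{cor}}\label{sec:order}

\begin{proof}[Proof of Theorem \ref{thm:order}]
Let $\varphi(r,\Delta)$ be $r\Delta^{1/\half}$ for $r\le\ln\Delta$ and $\ln\Delta$ otherwise.
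If the theorem fails, then $f/\varphi$ tends to $0$ or to $\infty$ along some sequence of pairs $(r,\Delta)$.
Passing to a subsequence, we may assume that each of $r$ and $\Delta$ either is constant or tends to infinity.

The parameter $\Delta$ cannot be constant, since $2\le f(r,\Delta)\le\Delta+1$.
If $r$ is constant and $\Delta\to\infty$, then $f=O(\varphi)$ by Theorems \ref{thm:PT} and \ref{thm:AR}, and $f=\Omega(\varphi)$ by \eqref{eq:small}.

So both parameters tend to infinity. By \eqref{eq:kappa} and the sentence before it, $\kappa(r^*,\Delta)=\Theta(\varphi)$. Thus $f=O(\varphi)$ by Theorem \ref{thm:main}.
Finally, $f=\Omega(\varphi)$ holds by Theorem \ref{thm:main} when $r\le\Delta$, and by Lemma \ref{lem:twins} when $r>\Delta$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(1) The open neighborhoods of a $\Delta$-regular graph form a $\Delta$-uniform hypergraph of maximum degree at most $\Delta$. So $f(\Delta,\Delta)=(\gamma+o(1))\ln\Delta$ colors suffice.

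Conversely, let $\HH$ attain $f(\Delta,\Delta)$. Its vertex--edge incidence graph has maximum degree $\Delta$, and so is a subgraph of some $\Delta$-regular graph.
The vertices representing edges of $\HH$ already have degree $\Delta$. Hence every edge of $\HH$ is an open neighborhood in the regular graph.

(2) Put $t=\half$. The hypergraph $\HH(r,k)$ has $O_r(k^{t+1})$ edges, which gives the lower bound.
For the upper bound let $d=\lceil m^{t/(t+1)}\rceil$, and give a private color to each of the at most $rm/d$ vertices of degree greater than $d$.
All edges containing such a vertex are good. The other edges can be made good with $f(r,d)=O_r(d^{1/t})$ further colors.
\end{proof}

\section{Proof of Theorem \ref{thm:nonuniform}}\label{sec:nonuniform}

\subsection*{The upper bound}
Since $g$ is nonincreasing in $t$, it is enough to prove that $g(t,D)=O(tD^{1/t}+\ln^2D)$ for $t\le\lceil\ln D\rceil$.
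Select $2t-1$ vertices in every edge, and reserve one color for all vertices that are never selected.
We may therefore assume that all edges have size between $2t-1$ and $2t(D+1)$.

As in \cite{PT}, we use levels of colors with geometrically decreasing probabilities. The saving comes from making only the first level large.
For a large absolute constant $A$, put
\[
K=\lceil A^2tD^{1/t}\rceil,\qquad R=\lceil A\ln D\rceil,\qquad I=\lceil\log_2(200t(D+1))\rceil.
\]
Since $tD^{1/t}\ge\ln D$, we have $R\le K/2$.
For $1\le i\le I$, level $i$ consists of $R$ colors, each of probability $2^{-i}/K$. Level $0$ consists of $K$ colors that share the remaining probability equally.
Every color has probability at most $1/K$, and there are $K+RI=O(tD^{1/t}+\ln^2D)$ colors.

Color the vertices independently. By the Local Lemma, it suffices to show that each edge is bad with probability at most $1/(e(D+1))$.
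In a bad $m$-set, at least $\lceil m/2\rceil$ points repeat the color of an earlier point. So if every color has probability at most $p$, then an $m$-set is bad with probability at most
\begin{equation}\label{eq:repeat}
2^m(mp)^{\lceil m/2\rceil}\le(4mp)^{\lceil m/2\rceil}.
\end{equation}

Let $E$ be an edge of size $m$.
Suppose that $m\le K/100$, and put $j=\lceil m/2\rceil\ge t$. The function $x\mapsto(8x/K)^x$ decreases for $x<K/(8e)$. So \eqref{eq:repeat} bounds the probability that $E$ is bad by
\[
(8j/K)^j\le(8t/K)^t\le\frac8{A^2D},
\]
which is small enough.

Suppose that $m>K/100$. Choose $1\le i\le I$ with $1/200<2^{-i}m/K\le1/100$.
By Chernoff's bound, with probability $1-e^{-\Omega(R)}$ the number of vertices of $E$ with a color of level $i$ lies between $R/400$ and $R/50$.
Given the set of these vertices, their colors are independent and uniform on $R$ values. By \eqref{eq:repeat}, this set is bad with probability at most $(2/25)^{R/800}$.
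If it is good, then so is $E$. Hence $E$ is bad with probability $e^{-\Omega(R)}$, which is small enough for large $A$.

\subsection*{The lower bound}
Since $g(t,D)\ge2$, we may assume that $D$ is large.
Take the hypergraph of Theorem \ref{thm:GST} with $n=D$, and replace each vertex by $2t-1$ copies.
Given a conflict-free coloring of the new hypergraph, let $F_i$ be the set of original vertices that have a copy of color $i$. Every original edge meets some $F_i$ in exactly one vertex.
Hence $g(t,D)=\Omega(\ln^2D)$ for all $t$.

Now let $t\le\ln D$ and $\Delta=\lfloor D/(2t)\rfloor$.
A $2t$-uniform hypergraph of maximum degree $\Delta$ has maximum edge-degree at most $D$, so $g(t,D)\ge f(2t,\Delta)$.
If $2t\le\ln\Delta$, then Theorem \ref{thm:order} gives $g(t,D)=\Omega(t\Delta^{1/t})=\Omega(tD^{1/t})$.
Otherwise $t\ge\frac14\ln D$, so $tD^{1/t}=O(\ln D)$ and the previous bound suffices. \qed

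\section{Conclusions and Open Questions}

The order of $f(r,\Delta)$ is now known for all $r$ and $\Delta$, and its asymptotic value is known for $r,\Delta\to\infty$ with $r\le\exp(\Delta^{o(1)})$.
For given $\Delta$, larger edges make conflict-free coloring easier up to $r\approx\gamma\ln\Delta$. From there to the end of this range, the edge size has no first-order effect.
For $\Delta\to\infty$ there are two regimes in which we have not determined the leading constant.

The first is fixed $r\ge3$. Does $f(r,\Delta)/\Delta^{1/\half}$ converge as $\Delta\to\infty$, and to what?
Theorem \ref{thm:main} shows that its lower and upper limits are both $(1+o(1))r/e$ as $r\to\infty$.
For $r=3$, conflict-free colorings are the same as proper colorings, so this is a question about the ordinary chromatic number.

The second is that of edges too large for Theorem \ref{thm:main}. There, Lemma \ref{lem:twins} and the upper bound give
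\[
(1.44\ldots-o(1))\ln\Delta\le f(r,\Delta)\le(2.18\ldots+o(1))\ln\Delta.
\]
A natural way to enlarge the edges is to replace each vertex by many copies, but then one original vertex can carry several colors. This leads to the following question.
Given a Poisson point process and $k$ sets that may overlap, is the probability that none of them contains exactly one point always at least $(1-1/e)^k$?
For disjoint sets this follows from independence.

\end{document}
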